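\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\mathbf{G}_{\mu}}
\newcommand{\Hm}{\mathbf{H}_{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$1$-independent percolation on $\Z^2\times K_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random subgraph of a graph $H$ is \emph{$1$-independent} if sets of edges with no vertex in common behave independently. For infinite $H$, the critical probability $p_{1,c}(H)$ is the edge-probability above which every such random subgraph has an infinite component. Falgas-Ravry and Pfenninger proved that
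\[\lim_{n\to\infty}p_{1,c}(\Z^2\times K_n)=4-2\sqrt3,\]
and that $K_n$ may be replaced by weakly pseudorandom graphs of average degree $\omega(\log n)$.

We give a short, self-contained proof of these results. To join the largest components in two adjacent copies of $K_n$, we single out one further component in each copy and add two linear inequalities, in which the sizes of these two components cancel. The only concentration tool is Chebyshev's inequality. The same proof shows that the error for $K_n$ is $O(n^{-1/2})$, and that in the pseudorandom case the average degree may tend to infinity arbitrarily slowly.
\end{abstract}

{\small\textbf{Keywords:} $1$-independent percolation, critical probability, pseudorandom graphs}

\section{Introduction}
\subsection{Background}
Bond percolation asks when a random subgraph of an infinite graph has an infinite component. Even if the edges start out independent, renormalisation tends to produce a model in which neighbouring edges are not. One therefore wants conditions for percolation that hold whatever the local dependencies may be. Such conditions were given by Liggett, Schonmann and Stacey~\cite{LSS} and by Balister, Bollob\'as and Walters~\cite{BBW}, but sharp ones are rare.

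Given a graph $H$ and a probability measure $\mu$ on the subsets of $E(H)$, write $\Hm$ for the random spanning subgraph of $H$ with law $\mu$. The edges of $\Hm$ are \emph{open}, and the other edges of $H$ are \emph{closed}.

\begin{definition}[$1$-independence]
The measure $\mu$ is \emph{$1$-independent} if $E(\Hm)\cap F$ and $E(\Hm)\cap F'$ are independent whenever no edge of $F\subseteq E(H)$ shares a vertex with an edge of $F'\subseteq E(H)$. We write $\M_{1,\geq p}(H)$ for the set of such measures under which every edge is open with probability at least $p$.
\end{definition}

\begin{definition}
Let $H$ be infinite and locally finite. Its critical probabilities for \emph{percolation} and for \emph{long paths} are
\begin{align*}
p_{1,c}(H)&:=\inf\{p:\ \forall\mu\in\M_{1,\geq p}(H),\ \Hm\text{ almost surely has an infinite component}\},\\
p_{1,LP}(H)&:=\inf\{p:\ \forall\mu\in\M_{1,\geq p}(H),\ \forall\ell,\ \mathbb{P}[\Hm\text{ has a path of length }\ell]>0\}.
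\end{align*}
\end{definition}

\noindent Requiring edge-probabilities exactly $p$ gives the same two numbers, since surplus edges can be deleted independently. Throughout the paper we set
\[p_0:=4-2\sqrt3=0.5358\ldots\ .\]

Balister and Bollob\'as~\cite{BB} determined $p_{1,c}$ for trees, and raised the following problem on lattices.

\begin{problem}[Balister and Bollob\'as]
Find the limit of $p_{1,c}(\Z^d)$ as $d\to\infty$.
\end{problem}

\noindent Day, Falgas-Ravry and Hancock~\cite{DFH}, developing an idea from~\cite{F}, showed that the limit is at least $p_0$. Balister, Johnston, Savery and Scott~\cite{BJSS} showed that it is at most $0.5847$. Falgas-Ravry and Pfenninger~\cite{FP} conjectured that $p_0$ is the answer, and their main theorem says that it is the answer when the additional dimensions are replaced by a large complete graph.

\begin{theorem}[Falgas-Ravry and Pfenninger {\cite[Theorem 1.8]{FP}}]\label{thm:main}
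We have $p_{1,c}(\Z^2\times K_n)\geq p_0$ for every $n\in\mathbb{N}$, and $\lim_{n\to\infty}p_{1,c}(\Z^2\times K_n)=p_0$.
\end{theorem}

\noindent They also proved that $p_{1,LP}(\Z\times K_n)\to p_0$, a limit which had been placed in $[p_0,5/9]$ in~\cite{DFH}, and extended both results to pseudorandom graphs.

The difficulty is to show that, for $p>p_0$, the largest components in two adjacent copies of $K_n$ are likely to be connected. The proof in~\cite{FP}, which is the only one we know of, splits each copy into three classes according to the size and reachability of its components. It obtains five structural properties for every tripartition that might arise, by means of a path-decomposition theorem and Chernoff bounds. The sizes of the nine intersections of classes are then rounded to a solution of a system of linear and quadratic inequalities in nine variables, and this system is shown to be infeasible.

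\subsection{Contributions of this paper}
Our contribution is a short proof of Theorem~\ref{thm:main}. It covers pseudorandom graphs at the cost of a few lines, so we work in that generality.

\begin{definition}
Let $q\in(0,1]$ and $\eps>0$. An $n$-vertex graph $G$ is \emph{$(q,\eps)$-pseudorandom} if
\[\bigl|2e(G[U])-q|U|^2\bigr|\leq\eps qn^2\qquad\text{for all }U\subseteq V(G).\]
A sequence of $n$-vertex graphs $G_n$ is \emph{weakly $q$-pseudorandom}, where $q=q(n)$, if $G_n$ is $(q(n),\eps_n)$-pseudorandom for some $\eps_n\to0$.
\end{definition}

\begin{theorem}\label{thm:finite}
Let $G$ be a $(q,\eps)$-pseudorandom graph on $n$ vertices with $\eps^2qn\geq400$. Then $p_{1,c}(\Z^2\times G)$ and $p_{1,LP}(\Z\times G)$ both lie in $[p_0,\,p_0+40\eps]$.
\end{theorem}

\noindent This gives Theorem~\ref{thm:main} with an error of $O(n^{-1/2})$. It also gives the next result, which under the stronger hypothesis $qn\gg\log n$ is~\cite[Theorems 1.11 and 1.12]{FP}.

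\begin{theorem}\label{thm:sequence}
If $(G_n)_{n\in\mathbb{N}}$ is weakly $q$-pseudorandom and $qn\to\infty$, then
\[\lim_{n\to\infty}p_{1,c}(\Z^2\times G_n)=\lim_{n\to\infty}p_{1,LP}(\Z\times G_n)=p_0.\]
\end{theorem}

The new idea is as follows. Suppose that the largest components in two adjacent copies of $K_n$, the left and the right, are not connected. Colour red everything that can be reached from the left one, and colour the rest blue. Let $C$ be the largest blue component on the left, and $D$ the largest red component on the right. By looking at the left copy outside the vertex set of $D$, we show that at most $\frac{p_0}{2}(n-|D|+|C|)$ blue edges run between the copies. By symmetry, at most $\frac{p_0}{2}(n-|C|+|D|)$ red edges do so. The total is $p_0n$, which is too few.

This count rests on one quadratic in one variable. It takes the place of the tripartition lemma, the nine-variable system~\cite[Lemmas 2.5 and 2.6]{FP} and the rounding. Moreover, the only vertex sets it examines are complements of single components, and one variance estimate handles all of these at once.

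From~\cite{FP} we keep the reduction to two adjacent copies, the colouring by reachability, and the idea of testing one copy on vertex sets determined by the other. The lower bound is the construction of~\cite{DFH}. We include proofs of everything we use from these papers.

\subsection{Organisation of the paper}
Section~\ref{sec:rungs} contains the new argument, which proves Theorem~\ref{thm:LMR} on two adjacent copies of $G$. In Section~\ref{sec:proofs} we recall the lower bound construction and the renormalisation, and deduce Theorems~\ref{thm:main}, \ref{thm:finite} and~\ref{thm:sequence}.

\subsection{Notation}
We write $e(G)$ for the number of edges of $G$ and $G[U]$ for the subgraph induced by $U$. Components are identified with their vertex sets. The \emph{Cartesian product} $H\times G$ has vertex set $V(H)\times V(G)$, with $(x,u)$ adjacent to $(y,v)$ if $x=y$ and $uv\in E(G)$, or if $u=v$ and $xy\in E(H)$. The set $\{x\}\times V(G)$ is the \emph{fibre} over $x$.

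\section{Red rungs and blue rungs: connecting the two sides of $K_2\times G$}\label{sec:rungs}
Let $G$ be a graph on a set $V$ of $n$ vertices. The edge of $K_2\times G$ between the two copies of $v\in V$ is the \emph{rung at $v$}. A spanning subgraph of $K_2\times G$ consists of a left graph $L$, a right graph $R$ and a set of rungs; we regard both $L$ and $R$ as graphs on $V$. Following~\cite{FP}, we say that \emph{Left meets Right} if some component of this subgraph contains more than half of each of the two fibres. We prove the following quantitative form of~\cite[Theorem 2.1(i)]{FP}.

\begin{theorem}\label{thm:LMR}
Let $G$ be $(q,\eps)$-pseudorandom and let $p_0+40\eps\leq p\leq1$. Then every $\mu\in\M_{1,\geq p}(K_2\times G)$ satisfies
\[\mathbb{P}[\mathrm{Left\ meets\ Right}]\geq1-\frac{4}{\eps^2qn}.\]
\end{theorem}

Call a graph on $V$ \emph{cohesive on} a non-empty set $W\subseteq V$ if
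\[\sum_P|P\cap W|^2\geq p_0|W|^2,\]
where $P$ runs over the components of the whole graph. In other words, two independent uniform vertices of $W$ are connected with probability at least $p_0$. We first show that cohesion on a few sets, together with enough rungs, forces Left to meet Right. We then show that this cohesion is likely.

Put $\theta:=(3-\sqrt3)/2=0.6339\ldots$\,. Then $\theta^2+(1-\theta)^2=p_0$, and so
\begin{equation}\label{eq:gap}
t^2+(1-t)^2\geq p_0\quad\Longrightarrow\quad t\leq1-\theta\ \text{ or }\ t\geq\theta.
\end{equation}
We shall also use that $1-\theta<0.37<\theta^2$.

\subsection{Deterministic step: counting the rungs}

\begin{lemma}\label{lem:linear}
Let $L$ be cohesive on $W$, and let $Z$ be a union of components of $L$, each of size at most $c$, where $c\geq0$. If $|Z\cap W|<\theta|W|$, then
\[|Z\cap W|\leq\frac{p_0}{2}\bigl(|W|+c\bigr).\]
\end{lemma}

\begin{proof}
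Let $t=|Z\cap W|/|W|$ and $\gamma=c/|W|$. Splitting the sum in the definition of cohesion into the components outside $Z$ and those inside $Z$, we get
\[p_0\leq(1-t)^2+t\min\{t,\gamma\}.\]
As $t<\theta$, it follows from~\eqref{eq:gap} that $t\leq1-\theta$. Suppose that $t>\frac{p_0}{2}(1+\gamma)$. Since $p_0/2=2-\sqrt3$, this gives $t>2-\sqrt3$ and $\gamma<(2+\sqrt3)t-1$. Hence
\[p_0\leq(1-t)^2+t\gamma<1-3t+(3+\sqrt3)t^2=p_0+(3+\sqrt3)\bigl(t-(2-\sqrt3)\bigr)\bigl(t-(1-\theta)\bigr)\leq p_0,\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Consider a spanning subgraph of $K_2\times G$ with more than $p_0n$ rungs. Suppose that each of its two sides $L,R$ is cohesive on $V$, and on $V\setminus D$ for every component $D$ of the other side with $|D|\leq n/2$. Then Left meets Right.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be largest components of $L$ and $R$ respectively, and let $a=|A|/n$. Cohesion on $V$ gives both $p_0\leq a$ and $p_0\leq a^2+(1-a)^2$. Thus $|A|\geq\theta n$ by~\eqref{eq:gap}, and likewise $|B|\geq\theta n$. As $\theta>1/2$, it is enough to show that $A$ and $B$ are joined by a path.

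Suppose not. Colour a vertex of $K_2\times G$ red if it is connected to $A$ in our subgraph, and blue otherwise. Then $A$ is red, $B$ is blue, and every rung of the subgraph has both ends of one colour. Let $C$ be a largest blue component of $L$ and $D$ a largest red component of $R$, taking the empty set if there is none. Both have size at most $n/2$.

Let $Z$ be the union of the blue components of $L$, and let $W=V\setminus D$. Since $Z$ misses $A$ and $W$ contains $B$,
\[|Z|\leq(1-\theta)n<\theta^2n\leq\theta|W|.\]
If there is a blue rung at $v$, then $v\in Z\cap W$. So Lemma~\ref{lem:linear}, with $c=|C|$, yields
\begin{equation}\label{eq:blue}
\#\{\text{blue rungs}\}\leq\frac{p_0}{2}\bigl(n-|D|+|C|\bigr).
\end{equation}
Exchanging left with right and red with blue, we obtain in the same way
\begin{equation}\label{eq:red}
\#\{\text{red rungs}\}\leq\frac{p_0}{2}\bigl(n-|C|+|D|\bigr).
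\end{equation}
Adding these shows that there are at most $p_0n$ rungs, a contradiction.
\end{proof}

\subsection{Probabilistic step: proof of Theorem~\ref{thm:LMR}}
Let $G$ and $p$ be as in Theorem~\ref{thm:LMR}. Note that $\eps<1$, so $e(G)\leq qn^2$. The first lemma below is trivial for $G=K_n$ and $q=1$; in general it is a standard averaging argument.

\begin{lemma}\label{lem:partition}
If $P_1,\dots,P_k\subseteq V$ are pairwise disjoint, then $\sum_i2e(G[P_i])\leq q\sum_i|P_i|^2+5\eps qn^2$.
\end{lemma}

\begin{proof}
Write $\Delta(U)=2e(G[U])-q|U|^2=\sum_{(u,v)\in U^2}(\mathbf{1}_{uv\in E(G)}-q)$. Let $W=\bigcup_iP_i$, and form $U$ by including each $P_i$ independently with probability $1/2$. A pair in $W^2$ lies in $U^2$ with probability $1/2$ if its vertices are in the same $P_i$, and with probability $1/4$ otherwise. Therefore $\sum_i\Delta(P_i)=4\,\mathbb{E}\Delta(U)-\Delta(W)\leq5\eps qn^2$.
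\end{proof}

\begin{lemma}\label{lem:cohesive}
Let $\mu\in\M_{1,\geq p}(G)$, and let $\mathcal{D}$ be a fixed family of pairwise disjoint subsets of $V$, each of size at most $n/2$. With probability at least $1-3/(2\eps^2qn)$, the graph $\Gm$ is cohesive on $V$ and on all the sets $V\setminus D$, $D\in\mathcal{D}$.
\end{lemma}

\begin{proof}
For $F\subseteq E=E(G)$, let $X(F)$ be the number of open edges in $F$ minus its expectation. Each edge is independent of all but at most $2n$ edges, and each covariance is at most $1/4$, so $\operatorname{Var}X(F)\leq n|F|/2$.

Let $F_D$ be the set of edges meeting $D$. No edge lies in more than two of these sets, so $|E|+\sum_{D\in\mathcal{D}}|F_D|\leq3qn^2$. By Chebyshev's inequality and a union bound, $|X(E)|$ and all the $|X(F_D)|$ are at most $\eps qn^2$, except with probability at most
\[\frac{(n/2)\cdot3qn^2}{(\eps qn^2)^2}=\frac{3}{2\eps^2qn}.\]

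Assume that these bounds hold, and let $W$ be $V$ or $V\setminus D$. The edge set of $G[W]$ is $E$ or $E\setminus F_D$, so $e(\Gm[W])\geq p\,e(G[W])-2\eps qn^2$. Every open edge lies within a component $P$ of $\Gm$. Hence, by Lemma~\ref{lem:partition} and pseudorandomness,
\[q\sum_P|P\cap W|^2+5\eps qn^2\geq2e(\Gm[W])\geq pq|W|^2-5\eps qn^2.\]
As $n\leq2|W|$, we conclude that $\sum_P|P\cap W|^2\geq(p-40\eps)|W|^2\geq p_0|W|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LMR}]
The two fibres are disjoint, so $L$ and $R$ are independent. We may therefore condition on $R$ and apply Lemma~\ref{lem:cohesive} to $L$, taking $\mathcal{D}$ to be the components of $R$ of size at most $n/2$. The same holds with the sides exchanged. Thus the cohesion hypotheses of Lemma~\ref{lem:count} fail with probability at most $3/(\eps^2qn)$.

The rungs form a matching, so they are independent of one another. By Chebyshev's inequality, the probability that at most $p_0n$ of them are open is at most $(n/4)/(40\eps n)^2\leq1/(\eps^2qn)$. A union bound and Lemma~\ref{lem:count} finish the proof.
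\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:finite} and~\ref{thm:sequence}}\label{sec:proofs}
The remaining arguments are known, and we give them for completeness.

\subsection{Lower bound construction}
The following is the construction from~\cite[Section 2]{DFH}, with integer states in place of two alternating colours.

\begin{proposition}[Day, Falgas-Ravry and Hancock]\label{prop:lower}
Every graph $G$ on $n\geq1$ vertices satisfies $p_{1,c}(\Z^2\times G)\geq p_0$ and $p_{1,LP}(\Z\times G)\geq p_0$.
\end{proposition}

\begin{proof}
Let $d\in\{1,2\}$, and call $\|x\|_\infty$ the \emph{level} of a vertex $(x,v)$ of $\Z^d\times G$. Give the vertices independent states, where for each integer $k\geq0$:
\begin{itemize}[noitemsep]
\item on level $3k$ the state is $k$;
\item on level $3k+1$ it is $k$ with probability $\theta$, and $k+1$ otherwise;
\item on level $3k+2$ it is $k+1$ with probability $\sqrt{p_0}=\sqrt3-1$, and $\star$ otherwise.
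\end{itemize}
Declare an edge open if its ends have the same integer state, or if they are on different levels and the higher end has state $\star$. This model is $1$-independent, and its edge-probabilities are as follows.
\[
\begin{array}{l|ccc}
 & r=3k & r=3k+1 & r=3k+2\\ \hline
\text{within level }r & 1 & \theta^2+(1-\theta)^2=p_0 & p_0\\
\text{from level }r\text{ to level }r+1 & \theta & 1-\theta\sqrt{p_0}=p_0 & \sqrt{p_0}
\end{array}
\]
All of them are at least $p_0$.

An open edge at a $\star$-vertex must lead to the level below, where that vertex has at most one neighbour. So no interior vertex of an open path has state $\star$, and all its interior vertices share one integer state $k$. This state occurs only on levels $3k-2$ to $3k+1$. Hence there is no infinite open path, and so no infinite component. When $d=1$, every open path has at most $8n+2$ vertices.
\end{proof}

\begin{remark}
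Take $G=K_n$, with the left fibre on level $1$ and the right fibre on level $2$. In the notation of the proof of Lemma~\ref{lem:count}, we typically have $|C|\approx(1-\theta)n$ and $|D|=1$, with about $(1-\theta)n$ blue rungs and $\theta(1-\sqrt{p_0})n$ red rungs. These values give asymptotic equality in both~\eqref{eq:blue} and~\eqref{eq:red}.
\end{remark}

\subsection{Upper bound: renormalisation}
We need only crude bounds for $\Z^2$ and $\Z$. The first is the Peierls argument as given in~\cite{BR}; for the second see~\cite{BB,DFH,LSS}.

\begin{lemma}\label{lem:crude}
Consider a $1$-independent model in which each edge is open with probability at least $0.99$.
\begin{enumerate}[label=\upshape(\roman*),noitemsep]
\item On $\Z^2$, there is almost surely an infinite component.
\item On $\Z$, the path from $0$ to $\ell$ is open with positive probability, for every $\ell\in\mathbb{N}$.
\end{enumerate}
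\end{lemma}

\begin{proof}
(i) Since $\Z^2$ is a union of four matchings, any $\ell$ given edges are all closed with probability at most $100^{-\ell/4}$. At most $\ell3^\ell$ dual cycles of length $\ell$ surround the origin, and $3<100^{1/4}$. By the Borel--Cantelli lemma, almost surely only finitely many dual cycles around the origin cross closed edges only. But if all components are finite, then such a cycle surrounds every box $[-m,m]^2$, namely the outer boundary of the union of the components meeting the box.

(ii) Let $\pi_\ell$ be the probability in question, with $\pi_0=1$. By $1$-independence, $\pi_{\ell+1}\geq\pi_\ell-\pi_{\ell-1}/100$ for $\ell\geq1$. Induction gives $\pi_{\ell+1}\geq\pi_\ell/2$ for all $\ell\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The lower bounds are Proposition~\ref{prop:lower}. For the upper bounds we renormalise as in~\cite[Section 3]{FP}. We may assume that $p:=p_0+40\eps\leq1$. Let $H$ be $\Z^2$ or $\Z$, and let $\mu\in\M_{1,\geq p}(H\times G)$.

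Declare an edge $xy$ of $H$ open if Left meets Right in the copy of $K_2\times G$ induced by the fibres over $x$ and $y$. Vertex-disjoint sets of edges of $H$ involve disjoint sets of fibres, so this model on $H$ is $1$-independent. By Theorem~\ref{thm:LMR}, each edge is open with probability at least $1-4/(\eps^2qn)\geq0.99$.

If $xy$ and $yz$ are open, then the two components witnessing this each contain more than half of the fibre over $y$, so they intersect. Thus for any connected set of open edges of $H$, one open component of $H\times G$ meets the fibres over all their ends. By Lemma~\ref{lem:crude}, there is almost surely an infinite open component in $\Z^2\times G$. Similarly, in $\Z\times G$ the fibres over $0$ and $\ell$ are joined with positive probability by an open path, which has length at least $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $2e(K_n[U])=|U|^2-|U|$, the graph $K_n$ is $(1,\eps)$-pseudorandom for every $\eps\geq1/n$. Theorem~\ref{thm:finite} with $\eps=20/\sqrt n$ gives, for every $n$,
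\[p_0\leq p_{1,c}(\Z^2\times K_n)\leq p_0+\frac{800}{\sqrt n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Let $G_n$ be $(q,\eps_n)$-pseudorandom with $\eps_n\to0$. Apply Theorem~\ref{thm:finite} with $\eps=\max\{\eps_n,\,20/\sqrt{qn}\}$, which tends to $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB}
Paul Balister and B\'ela Bollob\'as.
\newblock Critical probabilities of 1-independent percolation models.
\newblock {\em Combinatorics, Probability and Computing}, 21(1-2):11--22, 2012.

\bibitem{BBW}
Paul Balister, B\'ela Bollob\'as, and Mark Walters.
\newblock Continuum percolation with steps in the square or the disc.
\newblock {\em Random Structures \& Algorithms}, 26(4):392--403, 2005.

\bibitem{BJSS}
Paul Balister, Tom Johnston, Michael Savery, and Alex Scott.
\newblock Improved bounds for 1-independent percolation on $\Z^n$.
\newblock arXiv:2206.12335, 2022.

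\bibitem{BR}
B\'ela Bollob\'as and Oliver Riordan.
\newblock A short proof of the Harris--Kesten theorem.
\newblock {\em Bulletin of the London Mathematical Society}, 38(3):470--484, 2006.

\bibitem{DFH}
A.~Nicholas Day, Victor Falgas-Ravry, and Robert Hancock.
\newblock Long paths and connectivity in 1-independent random graphs.
\newblock {\em Random Structures \& Algorithms}, 57(4):1007--1049, 2020.

\bibitem{F}
Victor Falgas-Ravry.
\newblock {\em Thresholds in probabilistic and extremal combinatorics}.
\newblock PhD thesis, University of London, 2012.

\bibitem{FP}
Victor Falgas-Ravry and Vincent Pfenninger.
\newblock 1-independent percolation on $\Z^2\times K_n$.
\newblock {\em Random Structures \& Algorithms}, 62(4):887--910, 2023.
\newblock arXiv:2106.08674.

\bibitem{LSS}
Thomas~M. Liggett, Roberto~H. Schonmann, and Alan~M. Stacey.
\newblock Domination by product measures.
\newblock {\em The Annals of Probability}, 25(1):71--95, 1997.

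\end{thebibliography}
\end{document}
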